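\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\A}{\mathsf A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\hilb}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Sn}{\mathcal S}
\newcommand{\Out}{\mathcal O}
\newcommand{\tM}{\widetilde M}
\newcommand{\tE}{\widetilde E}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Global solutions on a rotating cosmic string background]{Global forward solutions to the wave equation on a rotating cosmic string background}
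\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spacetime of a rotating cosmic string contains closed timelike curves, and its conserved energy is indefinite. We show that the wave and Klein--Gordon equations on it nevertheless have unique global forward solutions, with no restriction on the angular mode, and that these obey an energy inequality. We also locate their singularities and compute the fundamental solution.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the forward problem for the wave and Klein--Gordon equations on the whole of a rotating cosmic string spacetime. This is the manifold $M=\RR_t\times(0,\infty)_r\times(\RR/\ell\ZZ)_\varphi$ with the metric
\[
-(dt-\A\,d\varphi)^2+dr^2+r^2d\varphi^2
\]
of Deser--Jackiw--'t Hooft \cite{DJH}. The constant $\A\ne0$ is proportional to the angular momentum of the string $\{r=0\}$, and $\ell>0$ is the cone angle, equal to $2\pi$ for a massless string. The Klein--Gordon operator with mass $m\in\RR$ is
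\[
P=\pa_t^2+L+m^2,\qquad L=-\pa_r^2-\frac1r\pa_r-\frac1{r^2}X^2,\qquad X=\pa_\varphi+\A\pa_t .
\]
In $r<|\A|$ the circles about the string are timelike and the conserved energy is not positive, so the usual theory does not apply.

Wave equations on other spacetimes with closed timelike curves were studied by Friedman--Morris \cite{FM} and Bachelot \cite{Ba}. The present problem, with $\ell=2\pi$, was taken up by Morgan and Wunsch \cite{MW1}. For a source $f$ in a single angular mode and a compact set $K$, they solve $Pu=f$ in the interior of $K$ so that singularities travel only forward from those of $f$. Their solution depends on $K$, is unique modulo smooth functions, and for $f\in L^2$ is shown to be $H^1$ away from the string. In the sequel \cite[Theorem 1.2]{MW2} they remove the restriction to a mode and allow lower order terms. The solution is again constructed over a compact set. It may be singular along every ray leaving the string, and it is unique only modulo distributions singular along these rays. They also prove that regularity passes through the string along a helical fiber, provided that it holds uniformly in $t$ on the incoming rays \cite[Theorem 1.1]{MW2}.

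\emph{Our main result (stated in full in Section~\ref{sec:spaces}) is that the forward problem is globally well posed:} if $f$ has summable $L^2$ norms on unit time slabs, there is just one solution whose energy, measured up to the string, vanishes in the infinite past and grows at most polynomially in the future. (Constants must be ignored if $m=0$.) It satisfies an inequality that differs from the Minkowski energy inequality by a tail, which measures the influence of the future on the past. The decay rate we obtain for this tail is optimal when $m=0$. For sources of bounded support, we show that the string emits singularities only from those fibers that the source excites. For mode sources we obtain the solution of \cite{MW1} on all of $M$ at once. Finally, \cite{MW2} points out that the string may emit singularities before the source acts. We show that it does so, at arbitrarily early times.

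The proofs start from separation of variables, which leads, as in de Sousa Gerbert--Jackiw \cite{SJ}, to Bessel functions whose order depends on the frequency. The resulting Hankel transform turns $P$ into an ordinary differential operator in $t$. Our main observation is that this transform is almost local in time. We deduce this from the formula for the Hankel transform as a Mellin multiplier, used by Bruneau--Derezi\'nski--Georgescu \cite{BDG} and Derezi\'nski--Richard \cite{DR}. To study singularities we pass to the universal cover of $M$, a static cone of infinite angle. The propagator there goes back to Sommerfeld and Carslaw (see \cite{FTTW} for the history), and its smoothness behind the diffracted front is familiar from Cheeger--Taylor \cite{CT}.

Unlike \cite{MW2}, we do not treat variable lower order terms. Some restriction of this kind is necessary: a smooth compactly supported potential can destroy uniqueness (Remark~\ref{rem:potential}).

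\section{Function spaces and mapping properties}\label{sec:spaces}

We use the volume form $r\,dt\,dr\,d\varphi$. For $a\in\ZZ$, let $\norm{\cdot}_a$ be the $L^2$ norm on the slab $\{a\le t<a+1\}$. A set is \emph{bounded} if $|t|$ and $r$ are bounded on it. Thus bounded sets may reach the string, while compact subsets of $M$ do not. We write $x_\pm=\max(\pm x,0)$ and $\ang x=(1+x^2)^{1/2}$.

\begin{definition}
Let $\Y$ be the space of $f$ with $\sum_b\norm f_b<\infty$, and set
\[
e_a(u)=\norm{\pa_tu}_a+\norm{\pa_ru}_a+\norm{r^{-1}Xu}_a+|m|\norm u_a .
\]
A \emph{forward solution} of $Pu=f$ is a distributional solution $u\in H^1_\loc(M)$ such that $e_a(u)\le C\ang a^N$ for some $C,N$, and $e_a(u)\to0$ as $a\to-\infty$.
\end{definition}

\begin{theorem}\label{thm:energy}
For every $f\in\Y$ the equation $Pu=f$ has a forward solution. It is unique if $m\neq0$, and unique up to an additive constant if $m=0$. It satisfies
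\begin{equation}\label{energy}
e_a(u)\le C\sum_{b\in\ZZ}\frac{\norm f_b}{\ang{(b-a)_+}^{1/2}},\qquad a\in\ZZ,
\end{equation}
with $C$ depending only on $\A$ and $\ell$. For $m=0$ the exponent $1/2$ cannot be increased.
\end{theorem}

For rougher sources, let $\hilb^1$ be the completion of $C_c^\infty(M)$ in the norm given by
\[
\norm u^2+\norm{\pa_tu}^2+\norm{\pa_ru}^2+\norm{r^{-1}Xu}^2,
\]
and let $\hilb^{-1}$ be its dual. The spaces $\hilb_k^{\pm1}$ of \cite{MW1} are their subspaces on which $\pa_\varphi=ik$.

Let $(\lambda,\xi,\eta)$ be dual to $(t,r,\varphi)$. The characteristic set of $P$ is
\[
\Sigma=\{\lambda^2=\xi^2+r^{-2}(\eta+\A\lambda)^2,\ \lambda\ne0\}.
\]
The function $\tau=t-\A\varphi$ is defined modulo $\A\ell$, and in the local coordinates $(\tau,r,\varphi)$ the metric is that of Minkowski space. We orient null bicharacteristics (``rays'') by increasing $\tau$, and write $\Phi_+$ for the forward flowout over $M$. A ray meets the string only if $\eta+\A\lambda=0$. It is then either \emph{incoming}, with $\tau+r=c$, or \emph{outgoing}, with $\tau-r=c$, where $c\in\RR/\A\ell\ZZ$ labels a helical fiber of the string. Let $\mathcal I_c^\pm$ and $\Out_c^\pm$ be the unions of these rays with $\pm\lambda>0$, and let $\Out$ be the union of all outgoing rays.

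\begin{definition}
Let $f$ be square integrable near the string. The set $Z(f)$ of \emph{excited fibers} is defined as follows: $(c,\pm)\notin Z(f)$ if $\WF f\cap\mathcal I_c^\pm=\emptyset$ and there is $\delta>0$ such that $\pa_t^Nf\in L^2(\{r<\delta,\ |\tau-c|<\delta\})$ for all $N$.
\end{definition}

\begin{theorem}\label{thm:WF}
There is a linear operator $E$, commuting with translations in $t$ and $\varphi$, with the following properties. It is defined on sums of an element of $\mathcal E'(M)$ and an element of $\hilb^{-1}$ supported in some $\{r\le R_0\}$, and $PEf=f$ on all of $M$. Moreover, for $f$ in this domain:
\begin{enumerate}
\item If $f\in\hilb^{-1}$, then $Ef$ is square integrable on bounded sets. If $f\in L^2$, then $Ef\in H^1_\loc(M)$. If $f\in\Y$, then $Ef$ is a forward solution.
\item We have
\begin{equation}\label{WF}
\WF(Ef)\subset\WF f\cup\Phi_+(\WF f\cap\Sigma)\cup\Out .
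\end{equation}
If $f$ lies in a single angular mode, then $\Out$ may be omitted.
\item If $f$ has bounded support and is square integrable near the string, then $\Out$ may be replaced by $\bigcup_{(c,\pm)\in Z(f)}\Out_c^\pm$.
\end{enumerate}
\end{theorem}

On rays with $\eta=0$ we have $dt/d\tau=1-\A^2/r^2\ge0$, so for modes $\Phi_+$ is the flowout used in \cite{MW1}. Parts (1) and (2) thus contain the existence statement of that paper, with its compact set replaced by $M$.

To describe the kernel of $E$, let $\mathsf k(x)=(2\pi)^{-1}x^{-1/2}\cos(m\sqrt x)$ for $x>0$, and $\mathsf k(x)=0$ otherwise. For $\theta\in\RR$ put
\begin{gather*}
d^2=r^2+r'^2-2rr'\cos\theta,\qquad d_\sigma^2=r^2+r'^2+2rr'\cosh\sigma,\\
\Pi(\sigma,\theta)=\frac1\pi\Big(\frac{\pi+\theta}{(\pi+\theta)^2+\sigma^2}+\frac{\pi-\theta}{(\pi-\theta)^2+\sigma^2}\Big),
\end{gather*}
and
\begin{equation}\label{kernel}
\Sn(s;r,r',\theta)=1_{s>0}\Big(1_{|\theta|<\pi}\,\mathsf k(s^2-d^2)-\int_0^\infty\mathsf k(s^2-d_\sigma^2)\,\Pi(\sigma,\theta)\,d\sigma\Big).
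\end{equation}

\begin{theorem}\label{thm:kernel}
For $p=(t,r,\varphi)$ and $p'=(t',r',\varphi')$, the kernel of $E$ is
\[
E(p,p')=\sum_{\theta\in\varphi-\varphi'+\ell\ZZ}\Sn(t-t'-\A\theta;r,r',\theta).
\]
The singular support of $E(\cdot,p')$ is exactly the union of the direct and diffracted fronts
\[
\{t-t'=d+\A\theta,\ |\theta|\le\pi\},\qquad\{t-t'=r+r'+\A\theta,\ \theta\in\RR\},
\]
where $\varphi=\varphi'+\theta$. The second of these meets every slice $\{t=\mathrm{const}\}$. At those of its points that are off the direct front and have $\theta\notin\pm\pi+\ell\ZZ$, the kernel jumps, as $t$ increases, by
\[
\frac1{2\sqrt{rr'}\,(\theta^2-\pi^2)}.
\]
\end{theorem}

Rescaling $(t,r)$ and reflecting $\varphi$ if necessary, \emph{we assume from now on that $\A=1$ and $m\ge0$.}

Let $\hh=L^2((0,\infty),r\,dr)$. For $\nu>-1$ the Hankel transform
\[
H_\nu g(\rho)=\int_0^\infty J_\nu(\rho r)g(r)\,r\,dr
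\]
is a unitary involution of $\hh$. For $\nu\ge0$, the operator $H_\nu\rho^2H_\nu$ is the Friedrichs extension of $-\pa_r^2-r^{-1}\pa_r+\nu^2r^{-2}$ (see \cite{BDG}). On the Fourier component $e^{i\lambda t+ik\varphi}$, $k\in(2\pi/\ell)\ZZ$, the vector field $X$ acts as $i\mu$, where
\[
\mu=k+\lambda .
\]
Given operators $B(\mu)$ on $\hh$, we write $B(D)$ for the operator on $L^2(M)$ that acts by $B(\mu)$ on this component. Then
\[
\W=H_{|D|}
\]
is a unitary involution of $L^2(M)$ commuting with $\pa_t$ and $\pa_\varphi$.

The operator $\W\rho^2\W$ is the Friedrichs extension of $L$. Indeed, functions $v$ with finitely many modes and with spectrum away from $\mu=0$ are dense in its form domain. They satisfy $v/r\in L^2$, so they can be cut off in $r$ and $t$ and then mollified. We use this realization of $L$ throughout, so that
\[
\W P\W=\pa_t^2+\omega^2,\qquad\omega=(\rho^2+m^2)^{1/2}.
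\]
The next two lemmas show that $\W$ is almost local in time.

\begin{lemma}\label{lem:hankel}
Let $0\le\alpha<1$ and $\nu_0>\alpha-1$. Then $\nu\mapsto r^{-\alpha}H_\nu\rho^{-\alpha}$ is smooth in operator norm on $[\nu_0,\infty)$. It is bounded there, as is each of its derivatives.
\end{lemma}

\begin{proof}
Identify $\hh$ with $L^2(\RR)$ by $g\mapsto e^yg(e^y)$. The operator becomes a reflection composed with the Fourier multiplier
\[
\int_0^\infty x^zJ_\nu(x)\,dx=2^z\,\frac{\Gamma((\nu+1+z)/2)}{\Gamma((\nu+1-z)/2)},\qquad z\in-\alpha+i\RR
\]
\cite[\S13.24]{Wa}. The arguments of $\Gamma$ have the form $w$ and $\bar w+\alpha$, with $\operatorname{Re}w$ bounded below by a positive constant. In this half-plane the quotient is bounded, by Stirling's formula. Also $(\Gamma'/\Gamma)(w)=\log|w|+O(1)$ there, and the derivatives of $\Gamma'/\Gamma$ are bounded. Hence all $\nu$-derivatives of the logarithm of the multiplier are uniformly bounded.
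\end{proof}

\begin{lemma}\label{lem:offdiag}
Let $B(\mu)$ be norm continuous on $\RR$ and $C^2$ on each of the closed half-lines $\pm\mu\ge0$, with $\norm{B^{(j)}}\le C_0$ for $j\le2$. Then the Fourier multiplier with symbol $B$ on $L^2(\RR;\hh)$ maps $L^2([b,b+1];\hh)$ to $L^2([a,a+1];\hh)$ with norm at most $CC_0\ang{a-b}^{-2}$. Consequently
\[
\norm{B(D)f}_a\le CC_0\sum_b\ang{a-b}^{-2}\norm f_b .
\]
\end{lemma}

\begin{proof}
For $|a-b|<3$ use Plancherel's theorem. Otherwise choose $\phi\in C_c^\infty(\RR)$ equal to $t^{-2}$ near $[a-b-1,a-b+1]$, with $\norm{\hat\phi}_{L^1}+\norm{\hat\phi}_{L^\infty}\le C|a-b|^{-2}$. Between the two intervals, the convolution kernel $\check B$ may be replaced by $\phi t^2\check B$, whose Fourier transform is $-(2\pi)^{-1}\hat\phi*B''$. The distribution $B''$ is a bounded function plus $(B'(0+)-B'(0-))\delta_0$, so this transform has norm at most $CC_0|a-b|^{-2}$.

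On the $k$th mode, $B(D)$ is the same multiplier conjugated by $e^{ikt}$. Since the modes are orthogonal on each slab, the last assertion follows.
\end{proof}

By summing over slabs, we extend such operators to functions with $\norm f_b=O(\ang b^{1/2})$.

We shall also need two bounds for Bessel functions:
\begin{align}
|\pa_\nu^jJ_\nu(z)|&\le C_je^{|\operatorname{Im}z|}\big(1+(\log|z|)_-\big)^j,&&\nu\ge0,\ \operatorname{Re}z\ge0,\label{bessel1}\\
\int_0^\infty|\pa_\nu^jJ_\nu(x)|^2\,\frac{dx}x&\le C_j\nu^{-2j-1},&&0<\nu\le4.\label{bessel2}
\end{align}
For $\nu\ge1$, \eqref{bessel1} follows by differentiating Schl\"afli's integral \cite[\S6.2]{Wa}
\[
\pi J_\nu(z)=\int_0^\pi\cos(\nu\theta-z\sin\theta)\,d\theta-\sin(\pi\nu)\int_0^\infty e^{-z\sinh\sigma-\nu\sigma}\,d\sigma .
\]
For $\nu\le1$, use the power series if $|z|\le1$, and the recurrence $J_\nu=2(\nu+1)z^{-1}J_{\nu+1}-J_{\nu+2}$ if $|z|\ge1$. In \eqref{bessel2}, the power series gives $|\pa_\nu^jJ_\nu(x)|\le C_jx^\nu(1+|\log x|)^j$ for $x\le1$. For $x\ge1$ we have $J_\nu(x)=O(x^{-1/2})$ locally uniformly in complex $\nu$, and Cauchy's estimates apply.

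\section{Energy estimates}

The retarded inverse of $\pa_t^2+\omega^2$ is
\[
GF(t)=\int_{-\infty}^t\frac{\sin((t-t')\omega)}\omega F(t')\,dt',
\]
and our solution will be $\W G\W f$. Most of its energy is controlled directly by Lemma~\ref{lem:offdiag}. The exception comes from $\mu$ near $0$, where Hardy's inequality degenerates. For that part we use a smoothing estimate, proved by Plancherel's theorem in time in the manner of \cite{BPST}.

\begin{lemma}\label{lem:low}
Fix $\psi_0\in C_c^\infty(\RR)$, equal to $1$ near $0$ and supported in $|\mu|<\min(1/2,\pi/\ell)$. Let $q(\mu)$ be $\mu\psi_0(\mu)$ or $|\mu|\psi_0(\mu)$. If $g\in C_c^\infty(0,\infty)$ and
\[
V=1_{t>0}\,\omega^{-1}\sin(t\omega)\,g(\rho)e^{ik\varphi},
\]
then, uniformly in $k$ and $m$,
\[
\norm{r^{-1}q(D)\W V(t)}_\hh\le C\ang{t_-}^{-1/2}\norm g_\hh .
\]
\end{lemma}

\begin{proof}
We suppress the factor $e^{ik\varphi}$. Decompose $q=\sum q_\ep$ smoothly over $\ep=1,\frac12,\frac14,\dots$, with $q_\ep$ supported in $\ep/2\le|\mu|\le2\ep$. The convolution kernel of $q_\ep(D)$ has $L^1$ norm $O(\ep)$, and $\W V$ is bounded on slabs, so $\sum q_\ep(D)\W V$ converges to $q(D)\W V$. It therefore suffices to prove
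\begin{equation}\label{dyadic}
\norm{r^{-1}q_\ep(D)\W V(t)}_\hh\le C\ep^{1/2}\ang{\ep t_-}^{-1}\norm g_\hh ,
\end{equation}
since the sum of these bounds is $O(\ang{t_-}^{-1/2})\norm g_\hh$.

On $\supp q$ we have $|\lambda|\ge|\mu|$: either $k=0$ and $\lambda=\mu$, or $|k|\ge2\pi/\ell\ge2|\mu|$. Hence the functions $n_1=q_\ep/\ep$ and $n_2=q_\ep/(i\lambda)$ satisfy $|\pa_\lambda^jn_i|\le C_j\ep^{-j}$, and so
\[
|\check n_i(t)|\le C\ep\ang{\ep t}^{-2}.
\]
Splitting $g$ at $\omega=\ep$, we obtain
\[
q_\ep(D)V=n_1(D_t)\Big(1_{t>0}\frac\ep\omega\sin(t\omega)1_{\omega>\ep}\,g\Big)+n_2(D_t)\Big(1_{t>0}\cos(t\omega)1_{\omega\le\ep}\,g\Big).
\]
This is a sum of four terms $n(D_t)\big(1_{t>0}e^{\pm it\omega}z(\rho)\big)$, in each of which $n\in\{n_1,n_2\}$ and
\begin{equation}\label{z}
\int|z|^2\omega\,\rho\,d\rho\le\ep\norm g_\hh^2 .
\end{equation}

Take $\psi\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. Let $\beta(\sigma,\rho)\in\hh$ be the inverse Fourier transform, from $\lambda$ to $\sigma$, of the function $r\mapsto\psi(|\mu|/\ep)\,r^{-1}J_{|\mu|}(\rho r)$. By \eqref{bessel2} and integration by parts, uniformly in $\rho$,
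\[
\norm{\beta(\sigma,\rho)}_\hh\le C\ep^{1/2}\ang{\ep\sigma}^{-3}.
\]
Each of the four terms contributes to $r^{-1}q_\ep(D)\W V(t)$ the amount
\begin{equation}\label{term}
\int_\RR\int_0^\infty\check n(t-\sigma-s)\,\Theta(\sigma,s)\,ds\,d\sigma,\qquad
\Theta(\sigma,s)=\int e^{\pm is\omega}\beta(\sigma,\rho)z(\rho)\,\rho\,d\rho .
\end{equation}
Since $\rho\,d\rho=\omega\,d\omega$, Plancherel's theorem and \eqref{z} give
\[
\int_\RR\norm{\Theta(\sigma,s)}_\hh^2\,ds=2\pi\int\norm{\beta(\sigma,\rho)}_\hh^2|z|^2\omega\,\rho\,d\rho\le C\ep^2\ang{\ep\sigma}^{-6}\norm g_\hh^2 .
\]
On the other hand,
\[
\norm{\check n(t-\sigma-\cdot)}_{L^2(0,\infty)}\le C\ep^{1/2}\ang{\ep(t-\sigma)_-}^{-1}\le C\ep^{1/2}\ang{\ep t_-}^{-1}\ang{\ep\sigma}.
\]
Applying Cauchy--Schwarz in $s$ to \eqref{term} and integrating in $\sigma$ yields \eqref{dyadic}.
\end{proof}

\begin{proposition}\label{prop:energy}
Let $F(t,\rho,\varphi)\in C_c^\infty(M)$ have finitely many modes. Then $u=\W GF$ solves $Pu=\W F$, and with $C$ independent of $m$,
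\[
e_a(u)\le C\int\ang{(t'-a)_+}^{-1/2}\norm{F(t')}_{L^2}\,dt' .
\]
\end{proposition}

\begin{proof}
By orthogonality and Minkowski's inequality we may take $F$ in one mode. The function $V=GF$ is smooth, has bounded derivatives, and is supported in a compact range of $\rho$. We compute with $\W V$ by cutting $V$ into pieces with a smooth partition of unity in $t$ and summing with Lemma~\ref{lem:offdiag}. This gives $Pu=\W F$ and $\pa_tu=\W\pa_tV$.

Write $\nu=|\mu|$. The recurrences $J_\nu'=\nu x^{-1}J_\nu-J_{\nu+1}$ and $2\nu x^{-1}J_\nu=J_{\nu-1}+J_{\nu+1}$ give
\begin{equation}\label{gradient}
\begin{aligned}
-ir^{-1}Xu&=r^{-1}(\mu\psi_0)(D)\W V+(B\sgn\mu)(D)\rho V,\\
\pa_ru&=r^{-1}(|\mu|\psi_0)(D)\W V+(B-H_{\nu+1})(D)\rho V,
\end{aligned}
\end{equation}
where $B=\frac12(1-\psi_0)(H_{\nu-1}+H_{\nu+1})$. By Lemma~\ref{lem:hankel}, the symbols $H_\nu$, $H_{\nu+1}$, $B$ and $B\sgn\mu$ satisfy the hypotheses of Lemma~\ref{lem:offdiag}. Moreover
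\[
\norm{\pa_tV(t)}+\norm{\omega V(t)}\le2\int_{-\infty}^t\norm{F(t')}\,dt' .
\]
Hence $\pa_tu$, $mu$ and the last term in each line of \eqref{gradient} obey the required bound, even with exponent $1$ in place of $1/2$. For the two remaining terms, apply Lemma~\ref{lem:low}, translated to time $t'$, with $g=F(t')$, and integrate in $t'$.
\end{proof}

\begin{lemma}\label{lem:sharp}
Let $m=0$. There are $x<0$, $c>0$ and, for large $N$, forward solutions of $Pu_N=f_N$ such that $\norm{f_N}_b\le C\ang b^{-2}$ and $e_{\lfloor Nx\rfloor}(u_N)\ge cN^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$, and $0\ne g\in C_c^\infty(0,\infty)$. Put $F_N=\phi(t)Ng(N\rho)$, whose norm does not depend on $N$. Let $f_N=\W F_N$ and $u_N=\W GF_N$. The bound on $f_N$ follows from Lemma~\ref{lem:offdiag}, and $u_N$ is a forward solution by Proposition~\ref{prop:energy}. Rescaling $\lambda$ and $\rho$, we find for $y>0$ that
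\[
u_N(Nx,e^{-Ny})=\frac1{2\pi}\int e^{i\lambda x}\hat\phi(\lambda/N)\int\frac{J_{|\lambda|/N}(\rho e^{-Ny}/N)}{\rho^2-(\lambda-i0)^2}\,g(\rho)\rho\,d\rho\,d\lambda .
\]
The Bessel factor is bounded. By its power series it tends to $e^{-|\lambda|y}$ in $C^1(\supp g)$, locally uniformly in $(\lambda,y)$. For large $|\lambda|$ the inner integral is $O(\lambda^{-2})$. Thus $u_N(Nx,e^{-Ny})$ converges locally uniformly to the Poisson extension $U(x,y)$ of the nonzero function $1_{x>0}\int\sin(x\rho)g(\rho)\,d\rho$.

The function $U$ is harmonic and tends to zero as $y\to\infty$, so it cannot be independent of $y$ throughout $x<0$. Choose $x<0$ and $0<y_1<y_2$ with $U(x,y_1)\ne U(x,y_2)$. For large $N$ and $|t-Nx|\le1$, Cauchy--Schwarz gives
\[
0<c'\le|u_N(t,e^{-Ny_1})-u_N(t,e^{-Ny_2})|^2\le N(y_2-y_1)\int|\pa_ru_N|^2\,r\,dr .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:unique}
A forward solution of $Pu=0$ has $e_a(u)=0$ for all $a$.
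\end{proposition}

\begin{proof}
Each mode of $u$ is again a forward solution, so assume that $u$ lies in mode $k$. The bound on $\pa_tu$ shows that $u$ is tempered in $t$. Let $\phi,\phi_1\in C_c^\infty(\RR\setminus\{0,-k\})$ be real, with $\phi_1=1$ near $\supp\phi$. Set
\[
v=\phi(D_t)u,\qquad V=\phi_1(D_t)\W v .
\]
Since $\phi/\lambda$ and $\phi/\mu$ are smooth, $v$ and $v/r$ are convolutions in $t$ of $\pa_tu$ and $r^{-1}Xu$ with Schwartz functions. So they and their $t$-derivatives are polynomially bounded in $\hh$ and tend to zero as $t\to-\infty$. The same holds for $V$, since by Lemma~\ref{lem:hankel} the operator $\phi_1(D_t)\W$ is convolution with an operator-valued Schwartz function.

Let $\Psi(t,\rho)$ be a test function and put $w=\phi_1(D_t)\W\Psi$. By Lemma~\ref{lem:hankel} and the recurrences, $w$, $\pa_rw$, $w/r$ and $Lw$ are Schwartz in $t$ with values in $\hh$. Take cutoffs $\chi(r)\in C_c^\infty(0,\infty)$ that increase to $1$ and satisfy $|\chi^{(j)}|\le Cr^{-j}$ for $j\le2$. Then $\ang{v,P(\chi w)}=0$, while
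\[
|\ang{v,[L,\chi]w}|\le C\int_{\supp\chi'}|v/r|\,\big(|\pa_rw|+|w/r|\big)\longrightarrow0 .
\]
Therefore $\ang{V,(\pa_t^2+\omega^2)\Psi}=\ang{v,Pw}=0$, that is, $(\pa_t^2+\omega^2)V=0$. On any bounded interval of $\rho$, the quantity $\norm{\pa_tV(t)}^2+\norm{\omega V(t)}^2$ is then constant, and it tends to zero in the past. Hence $V=0$, and $v=\phi_1(D_t)\W V=0$.

It follows that the Fourier transform of $u$ in $t$ is supported in $\{0,-k\}$. If we pair any of the four functions in $e_a(u)$ with a test function of $r$, we obtain an exponential polynomial in $t$ with real frequencies. Its slab norms tend to zero in the past, so it vanishes.
\end{proof}

\begin{remark}
The polynomial bound in the definition of a forward solution cannot be relaxed to $O(e^{\ep a})$ for any $\ep>0$. Take $0\ne\phi\in C_c^\infty(0,\ep)$ and let
\[
u=\int\phi(\sigma)e^{\sigma t}K_{i\sigma}\big((\sigma^2+m^2)^{1/2}r\big)\,d\sigma .
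\]
This is a nonconstant solution of $Pu=0$ that decays exponentially as $r\to\infty$. As $x\to0$ we have $K_{i\sigma}(x)=c_+(\sigma)x^{i\sigma}+c_-(\sigma)x^{-i\sigma}+O(x^2)$, with $c_\pm$ smooth on $\supp\phi$, and the expansion may be differentiated. Plancherel's theorem in $\log r$ then bounds $u$, $\pa_tu$ and $r\pa_ru$ in $L^2((0,1),dr/r)$ by $C\sup_\sigma|\phi(\sigma)|e^{\sigma t}$. Thus $e_a(u)$ decays exponentially in the past and is $O(e^{\ep a})$ in the future.
\end{remark}

\section{Propagation of singularities}

The universal cover of $M$ is $\tM=\RR_\tau\times\mathcal C$, where $\mathcal C=(0,\infty)_r\times\RR_\theta$ is the flat cone of infinite angle. The covering map is $t=\tau+\theta$, $\varphi=\theta$. Under it $\pa_t$, $X$ and $L$ lift to $\pa_\tau$, $\pa_\theta$ and the nonnegative Laplacian $\Delta$ of $\mathcal C$. A subset of $\tM$ is called bounded if $|\tau|$, $r$ and $|\theta|$ are bounded on it. Set
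\[
\Sn_\nu(s)=H_\nu\frac{\sin s\omega}\omega H_\nu,\qquad\Sn(s)=\Sn_{|D_\theta|}(s).
\]
Then $\Sn(s)$ is the sine propagator of $\Delta+m^2$, taken with its Friedrichs domain. For $h\in L^2(\tM)$ vanishing for $\tau\ll0$, the retarded solution of $Pw=h$ is
\[
\tE h(\tau)=\int_{-\infty}^\tau\Sn(\tau-\tau')h(\tau')\,d\tau' .
\]
It vanishes for $\tau\ll0$ and has finite energy on each slice $\{\tau\}\times\mathcal C$. We include a derivation of the classical formula for its kernel.

\begin{lemma}\label{lem:kernel}
For $s>0$, the kernel of $\Sn(s)$ is \eqref{kernel}, with $\theta$ the difference of the angles. In particular it is supported in $|r-r'|\le s$.
\end{lemma}

\begin{proof}
By Weber's integral \cite[\S13.31]{Wa}, the operator $H_\nu e^{-x\rho^2}H_\nu$ has kernel
\[
(2x)^{-1}e^{-(r^2+r'^2)/4x}I_\nu(rr'/2x).
\]
Insert the formula \cite[\S6.22]{Wa}
\[
\pi I_\nu(z)=\int_0^\pi e^{z\cos\theta}\cos(\nu\theta)\,d\theta-\sin(\pi\nu)\int_0^\infty e^{-z\cosh\sigma-\nu\sigma}\,d\sigma ,
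\]
put $\nu=|\mu|$, and invert the Fourier transform in $\mu$. Since $\int e^{i\mu\theta}\sin(\pi|\mu|)e^{-|\mu|\sigma}d\mu=\pi\Pi(\sigma,\theta)$, the kernel of $e^{-x\Delta}$ is
\[
\frac1{4\pi x}\Big(1_{|\theta|<\pi}e^{-d^2/4x}-\int_0^\infty e^{-d_\sigma^2/4x}\,\Pi(\sigma,\theta)\,d\sigma\Big).
\]
This is a superposition of Euclidean heat kernels, with coefficients independent of $x$ and with $\int|\Pi|\,d\sigma\le1$. Integrating against $e^{-(z^2+m^2)x}dx$ for $z>0$, we find that $(\Delta+m^2+z^2)^{-1}$ is the same superposition of Euclidean resolvent kernels. On both $\mathcal C$ and $\RR^2$, this resolvent is the Laplace transform of the sine propagator. On $\RR^2$ the propagator at distance $d$ is $\mathsf k(s^2-d^2)$. Injectivity of the Laplace transform now gives \eqref{kernel}.
\end{proof}

Behind the diffracted front we need bounds that are uniform in the angle and decay in time.

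\begin{lemma}\label{lem:smooth}
Fix $R,\delta>0$ and $n\ge0$. If $R_1,R_2\le R$ and $s\ge R_1+R_2+\delta$, then
\[
B(\mu)=1_{r\le R_1}\,\pa_s^n\Sn_{|\mu|}(s)\,1_{r\le R_2}
\]
satisfies the hypotheses of Lemma~\ref{lem:offdiag} with $C_0=C\ang s^{-3/4}$, where $C=C(R,\delta,n,m)$.
\end{lemma}

\begin{proof}
The kernel of $\Sn_\nu(s)$ is the limit as $\ep\downarrow0$ of
\[
\operatorname{Im}\int_m^\infty e^{(is-\ep)\omega}J_\nu(\rho r)J_\nu(\rho r')\,d\omega,\qquad\rho=(\omega^2-m^2)^{1/2}.
\]
When $\omega-m$ lies in the closed first quadrant, so does $\rho$. There $|\rho+\omega|\ge m$, and so $|\rho-\omega|\le m$. By \eqref{bessel1} we may therefore rotate the contour to $\omega=m+iy$, provided that $s>r+r'$. The kernel becomes
\[
\operatorname{Re}\int_0^\infty e^{(im-y)s}J_\nu(\rho r)J_\nu(\rho r')\,dy .
\]
On this contour $|\rho|\ge y$. So by \eqref{bessel1}, the derivative $\pa_s^n\pa_\nu^j$ of the kernel, for $j\le3$, is bounded by
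\[
C\ang{\log r}^3\ang{\log r'}^3\int_0^\infty e^{-(s-r-r')y}(m+y)^n\ang{\log y}^3\,dy .
\]
The integral is $O(\ang s^{-3/4})$, and the logarithms are square integrable near $r=0$. This bounds the Hilbert--Schmidt norms, uniformly in $\nu\ge0$.
\end{proof}

We can now follow singularities through the string. For $c\in\RR$, let $U_\delta=\{r<\delta,\ |\tau-c|<\delta\}\subset\tM$.

\begin{proposition}\label{prop:diffraction}
Fix $c\in\RR$ and a sign $\pm$, and let $h\in L^2(\tM)$ have bounded support. Suppose that for some $\delta_0>0$ all $\pa_\tau^Nh$ lie in $L^2(U_{\delta_0})$. Suppose also that $\WF h$ meets no incoming ray with $\tau+r=c$ and $\pm\lambda>0$. Then for some $\ep>0$, the set $\WF(\tE h)$ has no point over $U_\ep$ with $\pm\lambda>0$.
\end{proposition}

\begin{proof}
Call an $L^2$ function of bounded support \emph{harmless} if it satisfies the conclusion. Finite sums of harmless functions are harmless. A function all of whose $\tau$-derivatives are locally square integrable has wavefront set in $\{\lambda=0\}$. We show that $h$ is harmless in each of five cases.

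(a) \emph{All $\pa_\tau^Nh$ lie in $L^2$.} This is clear, because $\tE$ commutes with $\pa_\tau$.

(b) \emph{$h$ is supported in $\tau+r\ge c+\delta$ for some $\delta>0$.} By Lemma~\ref{lem:kernel}, $\tE h$ vanishes on $U_{\delta/2}$.

(c) \emph{$h$ is supported in $\tau+r\le c-\delta$ for some $\delta>0$.} Apply Lemma~\ref{lem:smooth} with $R_1=\delta/4$ and $R_2=c-\delta-\tau'$. For $|\tau-c|<\delta/4$ we have $\tau-\tau'\ge R_1+R_2+\delta/2$. Hence all $\tau$-derivatives of $\tE h$ are square integrable on $U_{\delta/4}$.

(d) \emph{$h$ has compact support and $\WF h\subset\{\pm\lambda<0\}$.} Let $\varpi(\tau)$ be the inverse Fourier transform of $1_{\pm\lambda>0}$, multiplied by a compactly supported cutoff equal to $1$ near $0$. We convolve in $\tau$, and use the rule for the wavefront set of a convolution \cite[\S8.2]{Ho}. It shows that $\varpi*h\in C_c^\infty$, so $\varpi*\tE h=\tE(\varpi*h)$ is covered by (a). It also shows that $\tE h-\varpi*\tE h$ has wavefront set in $\{\pm\lambda\le0\}$.

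(e) \emph{$\supp h$ and $\WF h$ are sufficiently close to $p_0$ and $q_0$ respectively, where $p_0=(\tau_0,r_0,\theta_0)$ lies on the cone $\tau+r=c$, and $q_0\in S_{p_0}^*\tM$ is not on an incoming ray.} In Minkowski coordinates near $p_0$, let $v_0$ be the retarded solution of $Pv_0=h$. Let $\chi(\tau)$ equal $1$ for $\tau\le\tau_0+r_0/10$ and $0$ for $\tau\ge\tau_0+r_0/5$. Then $v=\chi v_0\in H^1$ is compactly supported in the coordinate patch, and $h=Pv+h'$ with $h'=-[P,\chi]v_0\in L^2$. We have $\tE Pv=v$, by Duhamel's formula and mollification. Since $v$ vanishes near the string, it suffices to show that $h'$ is harmless.

If $q_0\notin\Sigma$, then $h'$ is smooth. Otherwise $\WF h'$ lies close to the part of the ray through $q_0$ on which $r_0/10\le\tau-\tau_0\le r_0/5$. This ray projects to a straight line of unit speed that is not directed at the string, so $\tau+r>c$ on that part. Hence $h'$ is a sum of functions of types (a) and (b).

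Now let $h$ be as in the statement. Using a cutoff in $(\tau,r)$ supported in $U_{\delta_0}$ and equal to $1$ on $U_{\delta_0/2}$, remove a piece of type (a). The support of the remainder meets the cone $\tau+r=c$ in a compact subset of $\tM$. Up to pieces of types (b) and (c), we may thus assume that $h$ has compact support. Apply a sufficiently fine finite microlocal partition of unity. Pieces located off the cone are of type (b) or (c). Pieces at points of incoming rays on the cone are smooth by hypothesis if $\pm\lambda>0$, and are of type (d) otherwise. The rest are of type (e).
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Let $F=\W f$. By Lemma~\ref{lem:offdiag}, $\W$ is bounded on $\Y$. Choose $F_n$ as in Proposition~\ref{prop:energy} with $F_n\to F$ in $\Y$. Then $u_n=\W GF_n$ is Cauchy in the seminorm $\sup_ae_a$. After subtracting constants if $m=0$, Poincar\'e's inequality gives a limit $u\in H^1_\loc(M)$. It solves $Pu=\W F=f$, and
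\[
e_a(u)\le C\sum_{j,b}\ang{(j-a)_+}^{-1/2}\ang{j-b}^{-2}\norm f_b .
\]
Since $\ang{(j-a)_+}^{-1/2}\le C\ang{(b-a)_+}^{-1/2}\ang{j-b}^{1/2}$, we obtain \eqref{energy}. By dominated convergence, $u$ is a forward solution. Uniqueness is Proposition~\ref{prop:unique}.

If \eqref{energy} held for $m=0$ with an exponent $\gamma\in(1/2,1)$, then the solutions of Lemma~\ref{lem:sharp} would satisfy $e_{\lfloor Nx\rfloor}(u_N)\le CN^{-\gamma}$. This contradicts that lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:WF}]
\emph{Construction for $L^2$ sources.} Let $f\in L^2(M)$ be supported in $r\le R$, and put
\[
E_Tf=\W\int_0^T\frac{\sin s\omega}\omega(\W f)(t-s)\,ds .
\]
Let $\tilde f$ be the lift of $f$ to $\tM$. Since $e^{i\lambda t+ik\varphi}$ lifts to $e^{i\lambda\tau+i\mu\theta}$, the function $E_Tf$ lifts to $\int_0^T\Sn(s)\tilde f(\tau-s)\,ds$. The $L^2$ norm of $\tilde f$ is at most $C\norm f$ on any set where either $\tau$ or $\theta$ is confined to a unit interval. So by Lemmas~\ref{lem:smooth} and \ref{lem:offdiag} and Cauchy--Schwarz in $s$, for $T\ge2R+1$,
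\begin{equation}\label{tail}
\begin{aligned}
&\int_T^\infty\norm{\pa_s^n\Sn(s)\,\tilde f(\tau-s)}_{L^2(r\le R,\ \theta\in[a,a+1])}\,ds\\
&\qquad\le C\sum_b\ang{a-b}^{-2}\int_T^\infty s^{-3/4}\norm{\tilde f(\tau-s)}_{L^2(\theta\in[b,b+1])}\,ds\le CT^{-1/4}\norm f ,
\end{aligned}
\end{equation}
where $\pa_s^n$ acts on $\Sn$ only. As $R$ may be enlarged at will, $Ef=\lim_{T\to\infty}E_Tf$ exists in $L^2$ on bounded sets.

Fix $\tau_0$, and take $\beta\in C_c^\infty(\RR)$ equal to $1$ on $[\tau_0-2R-2,\tau_0+1]$. On $\{|\tau-\tau_0|<1,\ r<R\}$ we have
\begin{equation}\label{split}
\widetilde{Ef}=\tE(\beta\tilde f)+w,
\end{equation}
where $w$ is the contribution of $(1-\beta)\tilde f$. By \eqref{tail}, $Pw=0$ there and all $\tau$-derivatives of $w$ are square integrable on bounded sets. Since $\lambda\ne0$ on $\Sigma$, the function $w$ is smooth. Hence $PEf=f$ and $Ef\in H^1_\loc(M)$. In addition, $Ef$ and $\pa_tEf$ have $L^2$ norm at most $C\norm f$ on each bounded set.

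Next suppose that $f$ also has bounded support in $t$. Then $F=\W f$ has finite norm $\sum\ang b^{1/2}\norm F_b$. Since $\rho^{1/2}\omega^{-1}|\sin s\omega|\le s^{1/2}$, this norm controls $\sup_t\ang t^{-1/2}\norm{\rho^{1/2}GF(t)}$. Lemmas~\ref{lem:hankel} and \ref{lem:offdiag}, with $\alpha=1/2$, now show that $\W GF$ is defined in $L^2$ on bounded sets and is continuous in $F$ for this norm. By dominated convergence it equals $\lim E_Tf$. Choosing the $F_n$ in the previous proof to converge in this norm, we see that $Ef$ is a forward solution. The same follows for all $f\in\Y$ supported in $r\le R$, by summing over slabs and using \eqref{energy}.

\emph{Singularities for $L^2$ sources.} Elliptic regularity gives $\WF(Ef)\subset\WF f\cup\Sigma$. Let $q\in\Sigma$ lie outside $\WF f\cup\Phi_+(\WF f\cap\Sigma)$, and lift it to $\tM$. By \eqref{split} it suffices to study $\tE h$ at $q$, where $h=\beta\tilde f$ with suitable $\tau_0$ and $R$. The backward ray from $q$ misses $\WF h$.

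If $q\notin\Out$, this ray continues into the region $\tau\ll0$, where $\tE h$ vanishes. H\"ormander's propagation theorem \cite[Theorem 26.1.1]{Ho} then gives $q\notin\WF(\tE h)$. This proves \eqref{WF}.

Suppose that $f$ has bounded support and that $q\in\Out_c^\pm$ with $(c,\pm)\notin Z(f)$. Then $h$ has bounded support, and Proposition~\ref{prop:diffraction} applies at the time at which the lifted ray leaves the string. So $\tE h$ is regular on an initial segment of the ray, and hence at $q$. This proves (3) for $f\in L^2$.

\emph{Rougher sources.} Suppose that $v$ lies in the domain of $L$, has $\pa_t^2v\in L^2$, and is supported in $r\le R$. Integration by parts in $s$ gives
\[
E_TPv=v-\Sn_{|D|}'(T)v(\cdot-T)-\Sn_{|D|}(T)\pa_tv(\cdot-T).
\]
By Lemma~\ref{lem:smooth} the last two terms tend to zero on bounded sets, so
\begin{equation}\label{left}
EPv=v .
\end{equation}

Now let $f\in\hilb^{-1}$ be supported in $r\le R_0$, and let $\chi(r)$ be a cutoff equal to $1$ near $[0,R_0]$. Put $g=(1+L-\pa_t^2)^{-1}f\in\hilb^1$. Then
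\begin{equation}\label{reduce}
f=Pv+\sum_j\pa_t^jh_j,
\end{equation}
where
\[
v=\chi g,\qquad h_0=(1-m^2)\chi g-[L,\chi]g,\qquad h_1=-2\chi\pa_tg
\]
all belong to $L^2$. Since $1+L-\pa_t^2$ is elliptic, their wavefront sets lie in $\WF f$.

For $f\in\mathcal E'(M)$, take a properly supported parametrix $Q$ of $1+L-\pa_t^2$. Modulo $C_c^\infty(M)$,
\[
f=PQf+(1-m^2-2\pa_t^2)Qf ,
\]
and $Qf$ is two orders smoother than $f$. Iterating, we again reach \eqref{reduce}, now with $v\in\mathcal E'(M)$ and finitely many $h_j\in L^2\cap\mathcal E'(M)$. All of these have wavefront set in $\WF f$.

In both cases we set
\[
Ef=v+\sum_j\pa_t^jEh_j .
\]
By \eqref{left}, this agrees with the earlier definition for $f\in L^2$. It is continuous in the $\hilb^{-1}$ norm in the first case, and in the relevant Sobolev norm in the second, as long as the supports stay in a fixed set. By density, the definitions are independent of the choices made, are mutually consistent, and commute with translations.

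Clearly $PEf=f$. For $f\in\hilb^{-1}$, the functions $v$, $Eh_0$ and $\pa_tEh_1$ are square integrable on bounded sets, which completes (1). The inclusion \eqref{WF} follows by applying it to each $h_j$. For (3), split $f$ by a radial cutoff into an $L^2$ function and an element of $\mathcal E'(M)$, and note that $Z(h_j)\subset Z(f)$ in the reduction of the latter.

Finally, if $(\pa_\varphi-ik)f=0$ then $(\pa_\varphi-ik)Ef=0$, so $\WF(Ef)\subset\{\eta=0\}$. On $\Out$ we have $\eta=-\lambda\ne0$. This completes (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Consider the integral term in \eqref{kernel}. It vanishes for $s\le r+r'$. For $s>r+r'$, define $b>0$ by $s=d_b$. For $0\le\sigma<b$ we have
\[
s^2-d_\sigma^2=2rr'(\cosh b-\cosh\sigma)\ge rr'(b^2-\sigma^2),
\]
and hence $\int|\mathsf k(s^2-d_\sigma^2)|\,d\sigma\le(4\sqrt{rr'})^{-1}$. For $|\theta|>\pi$ the mean value theorem gives $|\Pi|\le2(|\theta|-\pi)^{-2}$. So the terms of the series with large $|\theta|$ are $O(\theta^{-2})$, locally uniformly. The formula for $E(p,p')$ now follows from Lemma~\ref{lem:kernel}, on writing the integral over $\tM$ as a sum of integrals over fundamental domains.

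Substitute $\sigma=bx$ in the integral. By dominated convergence, for $\theta\ne\pm\pi$ this term is continuous up to $s=r+r'$ from above, with limit
\[
-\frac{\Pi(0,\theta)}{4\sqrt{rr'}}=\frac1{2\sqrt{rr'}\,(\theta^2-\pi^2)} .
\]
At a point of the diffracted front of the kind described in the theorem, exactly one term of the series has $s=r+r'$, and all the others are continuous. This gives the jump. At a point of the direct front that lies on no other sheet of either front and has $\theta\notin\pm\pi+\ell\ZZ$, exactly one term is unbounded.

The sheets are distinct analytic graphs over $(r,\varphi)$, and locally there are finitely many of them. The points just considered are therefore dense in the two fronts, which consequently lie in the singular support. The reverse inclusion is Theorem~\ref{thm:WF}(3) applied to $f=\delta_{p'}$, for which $Z(f)=\{(t'-\varphi'+r',\pm)\}$.
\end{proof}

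\begin{remark}\label{rem:potential}
There is a complex potential $V\in C_c^\infty(M)$ for which $(P+V)u=0$ has a nonconstant forward solution. To construct it, take
\[
p_2=(0,\ell/4,0),\qquad p_1=(\ell/2+\theta,\ell/4,\theta),
\]
with $\theta\notin\pm\pi+\ell\ZZ$ large. Each point lies on the diffracted front of the other, with parameters $\theta$ and $-\theta-\ell$, and neither lies on the direct front of the other. As functions of $p_1$, the kernels $E(p_1,p_2)$ and $E(p_2,p_1)$ jump across level sets of $\tau-r$ and $\tau+r$ respectively. These are transversal, and each kernel has a nonzero limit from at least one side. After moving $p_1$ slightly, we may therefore assume that $E$ is continuous and nonzero near both $(p_1,p_2)$ and $(p_2,p_1)$.

Let $f_j\ge0$ be nonzero bump functions supported close to $p_j$, and put $f=f_1+if_2$. By Theorem~\ref{thm:WF}, $u=Ef$ is a smooth forward solution of $Pu=f$. Since $E$ is real, $\operatorname{Im}u=Ef_2$ does not vanish on $\supp f_1$, and $\operatorname{Re}u=Ef_1$ does not vanish on $\supp f_2$. So $V=-f/u$, extended by zero, has the required property.
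\end{remark}

\end{document}
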